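\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\enp}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Minimal Twisted Cycles \\ in Classical Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\frakg$ be Lusztig's local system, which assigns to a flag of subspaces its smallest member. Meshulam and Zerbib proved that on the building of $GL_n(\FF_q)$, a smallest nonzero top cycle with coefficients in $\wedge^k\frakg$ has $(n-k+2)!/2$ simplices. We extend this theorem to the symplectic, unitary and orthogonal buildings, to arbitrary fields, and to Weyl functors. For a partition with $k$ parts, the smallest being $m$, let $N=n-k+m+1$. Over a field with at least $N$ elements the minimum is $N!/(m+1)!$ for $GL_n$, and it is $2^NN!/(m+1)!$ for forms of Witt index $n\geq k+2m+1$. For $\wedge^k\frakg$ we determine, over every field and for all $1\leq k<n$, exactly when the second formula holds. It fails only because of two exceptional cycles, of sizes $18$ and $168$, and a parity obstruction for $O^+_{2n}(\FF_2)$.
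\end{abstract}

\section{Introduction}
\label{s:intro}

Let $\FF$ be a field. We consider two kinds of flag complexes. In the {\it linear case}, $V$ is an $\FF$-space of dimension $n$, and $X_V$ is the complex of chains of its proper nonzero subspaces. In the {\it polar case}, $V$ is a finite dimensional $\FF$-space with a nondegenerate form of Witt index $n$. We call $V$ {\it symplectic} or {\it unitary} if this is an alternating or a Hermitian form $B$, linear in the first variable. We call $V$ {\it orthogonal} if it is a quadratic form $Q$. Then $B$ denotes the polar form of $Q$, and nondegeneracy means that $Q$ has no nontrivial zero on the radical of $B$. An orthogonal space of dimension $2n$ is {\it hyperbolic}. A subspace is {\it isotropic} if the given form vanishes on it identically, and a {\it generator} is an isotropic subspace of dimension $n$. Let $Y_V$ be the complex of chains of nonzero isotropic subspaces.

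The complexes $X_V$ and $Y_V$ are buildings of types $A_{n-1}$ and $C_n$ \cite{Tits}, with Weyl groups of orders $n!$ and $2^nn!$. (For hyperbolic $V$, the building $Y_V$ is not thick, and subdivides the building of type $D_n$.) With constant coefficients, the smallest cycles were found by Smith and Yoshiara \cite{SY}.

\begin{theorem}[Smith-Yoshiara]
\label{t:sy}
In the building of a finite Chevalley group, the minimal support size of a nonzero top dimensional cycle is the order of the Weyl group.
\end{theorem}

We are concerned with twisted coefficients. For a functor $F$ on vector spaces, let $F\frakg$ be the local system whose value on a chain $[U_0\subset\cdots\subset U_p]$ is $F(U_0)$, and whose value on the empty chain is $F(V)$. Its maps are induced by inclusions. The systems $\frakg$ and $\wedge^k\frakg$ on $X_V$ are due to Lusztig \cite{L} and Dupont \cite{Du}. Ronan and Smith \cite{RS} developed such coefficient systems for all Chevalley groups, and Everitt and Turner \cite{ET} computed the homology of $\wedge^k\frakg$ for arbitrary hyperplane arrangements.

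Let $k,m\geq1$, and let $T(U)=\bigotimes_j\wedge^{k_j}U$ be a possibly empty tensor product with all $k_j<k$. A {\it functor of type $(k,m)$} is a subfunctor $F$ of $U\mapsto(\wedge^kU)^{\otimes m}\otimes T(U)$ such that
\begin{equation}
\label{e:hw}
(v_1\wedge\cdots\wedge v_k)^{\otimes m}\otimes\bigotimes_j(v_1\wedge\cdots\wedge v_{k_j})\in F(U)
\quad\text{for all } v_1,\ldots,v_k\in U.
\end{equation}
Thus $\wedge^k$ has type $(k,1)$. The Weyl functor of a partition $\lambda_1\geq\cdots\geq\lambda_k>0$ has type $(k,\lambda_k)$, by its construction inside a product of exterior powers \cite{ABW}. In characteristic zero these are all the nonconstant irreducible polynomial functors. Throughout, $1\leq k\leq n-1$, the functor $F$ has type $(k,m)$, and
$$d=n-k,\qquad N=d+m+1.$$
Since $F(U)=0$ for $\dim U<k$, the top homology groups are the cycle spaces
$$\cd_F(X_V)=\tilde H_{d-1}(X_V;F\frakg),\qquad \cd_F(Y_V)=\tilde H_d(Y_V;F\frakg).$$
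Let $\mu(X;F)$ be the minimal support size of a nonzero element of $\cd_F(X)$, or $\infty$ if there is none. Our starting point is the following result \cite{MZ}, which is the only twisted version of Theorem \ref{t:sy} known to us.

\begin{theorem}[Meshulam-Zerbib]
\label{t:mz}
If $\FF$ is finite then $\mu(X_V;\wedge^k)=(d+2)!/2$.
\end{theorem}

An {\it arc} is a sequence of $N$ vectors that span a space of dimension $d+1$, any $d+1$ of them being independent. Equivalently, it is the sequence of columns of a generator matrix of an $[N,d+1]$ MDS code. Arcs exist over every field if $m=1$, and for every $m$ if $|\FF|\geq N-1$. Our first result extends Theorem \ref{t:mz} to all the functors above and describes the extremal cycles.

\begin{theorem}
\label{t:lin}
Over any field,
$$\mu(X_V;F)\geq\frac{N!}{(m+1)!},$$
with equality if and only if an arc exists over $\FF$. Every cycle of this size has the form $\gamma_{\bu}\otimes y$, where $\bu$ is an arc in $V^*$, $\gamma_{\bu}$ is given by (\ref{e:gamma}), and $y\in T(V)$.
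\end{theorem}

\noindent
The next result covers the remaining classical groups.

\begin{theorem}
\label{t:pol}
Let $V$ be symplectic, unitary or orthogonal over any field, and let $d\geq2m+1$. Then
$$\mu(Y_V;F)\geq\frac{2^NN!}{(m+1)!}.$$
Equality holds if $|\FF|\geq N$. For symplectic and unitary $V$, it holds if and only if an arc exists over $\FF$.
\end{theorem}

\noindent
The two bounds are the indices of the Weyl group of type $A_m$ in those of types $A_{N-1}$ and $C_N$. For the Lusztig-Dupont systems we remove the restrictions on both $d$ and $\FF$.

\begin{theorem}
\label{t:ext}
Let $V$ be symplectic, unitary or orthogonal over any field, and let $1\leq k\leq n-1$. Then
$$\mu(Y_V;\wedge^k)=2^{d+1}(d+2)!$$
with exactly the following exceptions.
\begin{itemize}
\item[(a)] If $d=1$, then $\mu=18$ unless $V$ is symplectic and ${\rm char}\,\FF\neq2$.
\item[(b)] If $d=2$, then $\mu=168$ unless $V$ is orthogonal and ${\rm char}\,\FF\neq2$.
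\item[(c)] If $d\geq3$ is odd and $V$ is hyperbolic over $\FF_2$, then
$$2^{d+1}(d+2)!<\mu\leq\tfrac43\cdot2^{d+1}(d+2)!.$$
\end{itemize}
For $d\geq3$, the cycles of size $2^{d+1}(d+2)!$ are precisely the cubical cycles (\ref{e:cube}).
\end{theorem}

\noindent
In particular, the range of Theorem \ref{t:pol} is best possible for $m=1$. We do not determine the exact value in case (c).

Section \ref{s:closed} isolates the combinatorial property of supports on which the lower bounds rest. Theorems \ref{t:lin}, \ref{t:pol} and \ref{t:ext} are proved in Sections \ref{s:lin}, \ref{s:pol} and \ref{s:ext} respectively. Section \ref{s:conc} lists the questions that remain.

\section{Closed Families of Flags}
\label{s:closed}

From now on a {\it flag} is a chain $\sigma=(U_0\subset\cdots\subset U_d)$ with $\dim U_i=k+i$, where $U_d=V$ in the linear case and $U_d$ is a generator in the polar case. An {\it $i$-panel} is a maximal set of flags that agree outside position $i$. Here $0\leq i<d$ in the linear case and $0\leq i\leq d$ in the polar case. A top chain is a finitely supported function $z$ on flags with $z(\sigma)\in F(U_0)\subset F(V)$. It is a cycle if and only if its sum over every panel is zero.

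A finite nonempty set $S$ of flags is {\it closed} if every $0$-panel that meets $S$ contains at least $m+2$ members of $S$, and every other panel that meets $S$ contains at least two. Distinct $k$-dimensional subspaces have non-proportional Pl\"ucker vectors, so the next claim shows that the support of a nonzero cycle is closed.

\begin{claim}
\label{c:ver}
Let $\omega_1,\ldots,\omega_t$, $t\geq1$, be pairwise non-proportional nonzero vectors, and suppose that $\sum_i\omega_i^{\otimes m}\otimes y_i=0$ with all $y_i\neq0$. Then $t\geq m+2$. If $t=m+2$, the $\omega_i$ span a space of dimension $2$.
\end{claim}
\pf Suppose that $t\leq m+1$, or that $t=m+2$ and $\omega_1,\omega_2,\omega_3$ are independent. Then there are $m$ linear forms, none vanishing at $\omega_1$, whose kernels cover $\omega_2,\ldots,\omega_t$. Contracting with their tensor product gives $y_1=0$, a contradiction.
\enp

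The subspaces that occur in the flags of a closed family $S$ are its {\it faces}. Those in position $0$ are its {\it atoms}, and those in position $d-1$ are its {\it facets}. For a face $U$, let $S_U$ be the set of initial segments $(U_0\subset\cdots\subset U)$ of members of $S$. This is a closed family in the linear space $U$. For the sake of induction we allow $d=0$ in the next statement.

\begin{proposition}
\label{p:lin}
Let $S$ be a closed family in the linear case.
\begin{itemize}
\item[(i)] If $d\geq1$ then $S$ has at least $N$ facets, and for each atom at least $m+1$ facets do not contain it. If there are exactly $N$ facets $\ker u_1,\ldots,\ker u_N$, then any $d+1$ of the $u_i$ are independent, and $S$ consists of all flags of intersections of facets.
\item[(ii)] $|S|\geq N!/(m+1)!$. For $d\geq1$, equality implies that there are exactly $N$ facets.
\item[(iii)] Given $t$ hyperplanes, where $0\leq t\leq m+1$, at least $\binom{N-t}{d}$ atoms lie in none of them.
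\item[(iv)] For $0\leq j\leq d$ there are at least $\binom Nj$ faces of codimension $j$.
\end{itemize}
\end{proposition}

\noindent
The deduction of (ii) from (i) follows \cite{MZ}, where the number of facets is bounded, for $\wedge^k$, by means of a nerve lemma.

\medskip
\pf All parts are proved by induction on $d$, the case $d=0$ being trivial.

(i) For $d=1$ this is the definition. Let $d\geq2$ and let $H$ be a facet. By closedness, each facet of $S_H$ equals $H\cap H'$ for some other facet $H'$ of $S$. Both counts follow, on choosing $H$ in a flag through the given atom. If $S$ has exactly $N$ facets, then for every $H$ the $N-1$ subspaces $H\cap H'$ are distinct and are all the facets of $S_H$. The last assertion now follows from the same assertion for the families $S_H$.

(ii) Use $|S|=\sum_H|S_H|$ and (i).

(iii) Choose a facet $H$ different from the given hyperplanes. At least $\binom{N-1-t}{d-1}$ atoms of $S_H$ lie in none of them. This suffices if $t=m+1$. For smaller $t$, downward induction on $t$ gives $\binom{N-t-1}{d}$ further atoms, which avoid $H$ as well.

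(iv) By (iii) we may assume $0<j<d$. Fix a facet $H$. The family $S_H$ supplies $\binom{N-1}{j-1}$ faces of codimension $j$ inside $H$. It also has at least $\binom{N-1}{j}$ faces $U_i$ in position $i=d-1-j$. Take a flag of $S$ through such a $U_i$ and $H$, and change its members in positions $d-1,d-2,\ldots,i+1$ one after another, staying in $S$. By downward induction on $l$, the new members satisfy $U'_l\cap H=U_{l-1}$. So $U'_{i+1}$ is a face of codimension $j$ that is not contained in $H$ and determines $U_i$. Adding the two counts gives $\binom Nj$.
\enp

We turn to the polar case. By maximality, an isotropic subspace orthogonal to a generator is contained in it. In particular, if generators $M',M''$ meet a generator $M$ in distinct hyperplanes $H',H''$ of $M$, then
\begin{equation}
\label{e:meet}
M'\cap M''=H'\cap H''.
\end{equation}
The following is the standard gallery argument that also gives Theorem \ref{t:sy}.

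\begin{proposition}
\label{p:link}
Let $S$ be a closed family in the polar case, and let $L$ be a generator of $S$.
\begin{itemize}
\item[(i)] For each face $U$ of $S_L$ there is a generator $M_U$ of $S$ such that $M_U\cap L=U$ and $U$ is a face of $S_{M_U}$.
\item[(ii)] Each atom $U$ of $S$ lies in at least $2^dd!$ flags of $S$. If equality holds, then $U$ lies in at most $d!$ flags of $S_L$. If moreover $d\geq2$, then the continuations in $S$ of any initial segment $(U\subset\cdots\subset U_{d-2})$ form a single circuit of four facets and four generators.
\end{itemize}
\end{proposition}
\pf Fix an initial segment ending in $U$. Its continuations are the chambers of the building $Y_{U^\perp/U}$. Starting from a chamber $c$ that belongs to $S$, closedness lets us follow a gallery of any reduced type within $S$. A gallery whose type is a reduced word for $w$ ends at Weyl distance $w$ from $c$ \cite[Section 5.1]{AB}. So every Weyl distance from $c$ occurs in $S$. The longest element gives an opposite chamber, which proves (i). If $U$ is an atom, the Weyl group has order $2^dd!$. In the case of equality each distance occurs exactly once, for every $c$. Hence each residue that meets $S$ contains exactly as many members of $S$ as its Weyl group has elements. Apply this to panels and to residues of types $A_{d-1}$ and $C_2$.
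\enp

\section{Minimal Cycles in $\cd_F(X_V)$}
\label{s:lin}

Let $\bu=(u_1,\ldots,u_N)$ be an arc in $V^*$, with span $E$, and let $H_i=\ker u_i$. The {\it axis} $A=\bigcap_iH_i$ has dimension $k-1$. Fix a basis $v_1,\ldots,v_{k-1}$ of $A$, let $\alpha=v_1\wedge\cdots\wedge v_{k-1}$, and fix a volume form $\det$ on $E$. For a sequence $J=(j_1,\ldots,j_d)$ of distinct indices, let $\sigma_J$ be the flag with $U_i=H_{j_1}\cap\cdots\cap H_{j_{d-i}}$. Define $x_J\in V/A=E^*$ by $u(x_J)=\det(u_{j_1},\ldots,u_{j_d},u)$, and let
\begin{equation}
\label{e:gamma}
\gamma_{\bu}=\sum_J\frac{(\alpha\wedge x_J)^{\otimes m}}{\prod_{i\notin J}u_i(x_J)}\,\sigma_J .
\end{equation}
This chain has $N!/(m+1)!$ flags. For $m=1$ it is a multiple of the cycle constructed in \cite{MZ}.

\begin{proposition}
\label{p:gamma}
$\gamma_{\bu}$ is a cycle with coefficients in $(\wedge^k\frakg)^{\otimes m}$.
\end{proposition}
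\pf For $i>0$, the two flags $\sigma_J$ in an $i$-panel differ by a transposition in $J$. This changes the sign of $x_J$. The coefficient is homogeneous of degree $-1$ in $x_J$, so it changes sign too.

For a $0$-panel, fix $j_1,\ldots,j_{d-1}$ and let $K$ be the set of the other $m+2$ indices. The vectors $x_j=x_{(j_1,\ldots,j_{d-1},j)}$, $j\in K$, lie in the plane $U_1/A$. They satisfy $u_i(x_j)=-u_j(x_i)$ for $i,j\in K$, and this value is zero exactly when $i=j$. It suffices to show that
$$\sum_{j\in K}\frac{f(x_j)}{\prod_{i\in K\setminus\{j\}}u_i(x_j)}=0$$
for every form $f$ of degree $m$ on this plane. This is Lagrange's identity. Indeed, fix $a\in K$. The $m+1$ forms $f_b=\prod_{i\in K\setminus\{a,b\}}u_i$, $b\neq a$, are a basis, as evaluation at the $x_b$ shows. For $f=f_b$ the sum is $u_b(x_a)^{-1}+u_a(x_b)^{-1}=0$.
\enp

\begin{proposition}
\label{p:rigid}
If the support of $0\neq z\in\cd_F(X_V)$ has exactly $N$ facets $\ker u_i$, then $\bu$ is an arc and $z=\gamma_{\bu}\otimes y$ for some $y\in T(V)$.
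\end{proposition}
\pf By Proposition \ref{p:lin}(i), any $d+1$ of the $u_i$ are independent, and the support consists of all flags of intersections. Consider its $m+2$ flags in one $0$-panel. Under $\wedge^kU_1\cong U_1^*$, the Pl\"ucker vectors of their atoms are proportional to the nonzero restrictions $u_j|_{U_1}$. By Claim \ref{c:ver} these span a space of dimension $2$. Since $U_1$ has codimension $d-1$, the $u_i$ span a space of dimension $d+1$. So $\bu$ is an arc.

Write $z(\sigma_J)=\gamma_{\bu}(\sigma_J)\otimes y_J$. The only linear relation among the nonzero values of $\gamma_{\bu}$ on a panel is that their sum vanishes; for $0$-panels this is again Claim \ref{c:ver}. Hence $y_J$ is constant on panels. Any two of the $\sigma_J$ are connected through panels, so $y_J$ is constant.
\enp

\noindent{\bf Proof of Theorem \ref{t:lin}.}
The inequality is Proposition \ref{p:lin}(ii), and Proposition \ref{p:rigid} applies to every cycle that attains it. Conversely, given an arc, let $y=\bigotimes_j(v_1\wedge\cdots\wedge v_{k_j})$. By (\ref{e:hw}) and Proposition \ref{p:gamma}, $\gamma_{\bu}\otimes y\in\cd_F(X_V)$.
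\enp

\section{Minimal Cycles in $\cd_F(Y_V)$}
\label{s:pol}

In this section we prove Theorem \ref{t:pol}. For a chain $z$ on $Y_V$ and a generator $L$, let $z_L$ be the part of $z$ on flags ending in $L$. For a hyperplane $H$ of $L$, let $z_{L,H}$ be the part on flags ending in $H\subset L$, with $L$ deleted. Then $z$ is a cycle if and only if $z_L\in\cd_F(X_L)$ for all $L$, and $\sum_{L\supset H}z_{L,H}=0$ for all $H$.

\subsection{The Upper Bound}

We close up a minimal cycle of $X_L$ by reflecting it in its facets, in the manner of Davis's reflection construction \cite{Da}. Let $L$ be a generator, and let $\gamma\in\cd_F(X_L)$ have $N!/(m+1)!$ flags and facets $H_1,\ldots,H_N$. Suppose that
\begin{equation}
\label{e:tau}
\tau_i(x)=x+b_iB(x,r_i)r_i\qquad(1\leq i\leq N)
\end{equation}
are isometries of $V$, where $b_i\neq0$, $r_i^\perp\cap L=H_i$, and $B(r_i,r_j)=0$ for $i\neq j$. The $\tau_i$ commute. Viewing $\gamma$ as a chain on $Y_V$, we define the {\it cubical cycle}
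\begin{equation}
\label{e:cube}
z=(1-\tau_1)\cdots(1-\tau_N)\gamma .
\end{equation}

\begin{proposition}
\label{p:cube}
If $d\geq m$ then $z$ is a nonzero cycle with at most $2^NN!/(m+1)!$ flags.
\end{proposition}
\pf The boundary of $\gamma$ in $Y_V$ is a sum of $N$ chains, the $i$-th of which lies in $H_i$ and is therefore killed by $1-\tau_i$. So $\partial z=0$.

For $\emptyset\neq I\subset\{1,\ldots,N\}$, let $\tau_I=\prod_{i\in I}\tau_i$. The induced map $L\to V/L^\perp$ is $x\mapsto\sum_{i\in I}b_iB(x,r_i)r_i$. It factors through $\FF^I$, and by the arc property both factors have rank $\min\{|I|,d+1\}$. This exceeds $|I|/2$ because $N\leq2d+1$. Hence the map is nonzero and $\tau_IL\neq L$. It follows that $z_L=\gamma\neq0$.
\enp

\begin{proposition}
\label{p:exist}
Let $d\geq m$. Cubical cycles exist in each of the following cases:
\begin{itemize}
\item[(i)] $V$ is symplectic or unitary, and an arc exists over $\FF$;
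\item[(ii)] $V$ is orthogonal and $|\FF|\geq N$;
\item[(iii)] $V$ is orthogonal and $m=1$, unless $V$ is hyperbolic over $\FF_2$ and $d$ is odd.
\end{itemize}
\end{proposition}
\pf Let $L'$ be a generator with $L\cap L'=0$, so that $B$ pairs $L$ and $L'$ perfectly. Given an arc $\bu$ in $L^*$, let $\rho_i\in L'$ satisfy $B(\cdot,\rho_i)|_L=u_i$. In case (i) we may rescale a Hermitian form to be skew-Hermitian. Then $r_i=\rho_i$ and $b_i=1$ give the required isometries.

Let $V$ be orthogonal. Put $\rho(c)=\sum c_i\rho_i$ for $c\in\FF^N$, and let $C=\ker\rho$. Any $m$-dimensional subspace of $\FF^N$ of minimal Hamming weight $d+2$ is the space $C$ of some arc. Suppose that $q(c)=\sum a_ic_i^2$ vanishes on $C$. Then $q$ lies in the ideal generated by the linear forms vanishing on $C$, so $q(c)=B(\ell(c),\rho(c))$ for a linear map $\ell:\FF^N\to L$. Define $r_i$ by $\sum c_ir_i=\ell(c)+\rho(c)$. As $Q(\sum c_ir_i)=q(c)$, the $r_i$ are pairwise orthogonal and $Q(r_i)=a_i$. If all $a_i\neq0$, the reflections given by $b_i=-a_i^{-1}$ are as required.

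In case (ii), choose distinct $t_1,\ldots,t_N\in\FF$, and take the Reed-Solomon code $C=\{(g(t_i))_i:\deg g<m\}$ and $a_i=\prod_{j\neq i}(t_i-t_j)^{-1}$. Then $\sum a_ig(t_i)^2=0$, since $\deg g^2\leq N-2$.

In case (iii), take $C=\langle(1,\ldots,1)\rangle$. We need nonzero $a_i$ with sum zero, and these exist unless $\FF=\FF_2$ and $N=d+2$ is odd. In that event $V$ is not hyperbolic, so there is $e\in(L+L')^\perp$ with $Q(e)=1$. Use $a=(1,\ldots,1,0)$, and then replace $r_N$ by $r_N+e$.
\enp

\subsection{The Lower Bound}

Let $S$ be a closed family in $Y_V$. Fix a generator $L$ of $S$, and choose generators $M_U$ as in Proposition \ref{p:link}(i). Call $L$ {\it small} if $S_L$ has exactly $N$ facets. We will count atoms if some generator is small, and facets if none is.

Suppose that $L$ is small, with facets $H_i=\ker u_i$, and that $d\geq m+1$. For a set $I$ of at most $m+1$ indices, let
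$$H_I=L\cap\bigcap_{i\in I}H_i,\qquad M_I=M_{H_I},\qquad E_I=\langle u_i:i\in I\rangle\subset L^*.$$
Define $\pi:V\to L^*$ by $\pi(x)=B(\cdot,x)|_L$. An atom $U$ of $S$ has {\it class $I$} if $\pi(U)$ is contained in $E_I$, but in no $E_{I'}$ with $I'\subsetneq I$.

\begin{claim}
\label{c:class}
The family $S_{M_I}$ has at least $\binom{N-|I|}{d}$ atoms of class $I$. If $U$ has class $I$ and $\pi(U)\subset E_{I'}$, where $|I\cup I'|\leq d+1$, then $I\subset I'$.
\end{claim}
\pf The restriction of $\pi$ to $M_I$ has kernel $M_I\cap L=H_I$. Its image annihilates $H_I$, and so equals $E_I$ by dimension. The preimages in $M_I$ of the spaces $E_{I\setminus\{i\}}$ are thus $|I|$ hyperplanes, and Proposition \ref{p:lin}(iii) gives the first assertion. The second follows from $E_I\cap E_{I'}=E_{I\cap I'}$, which holds because any $d+1$ of the $u_i$ are independent.
\enp

Now let $L$ be arbitrary. Call a generator $M$ of $S$ {\it near} if $\dim(M\cap L)\geq k$, and {\it far} otherwise. The $M_U$ are distinct and near.

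\begin{claim}
\label{c:far}
Let $U$ be an atom of $S_L$, and let $H$ be a facet of $S_{M_U}$ with $U\not\subset H$. Then $M_U$ is the only near generator containing $H$. Moreover, $H$ is a facet of $S_M$ for some far generator $M$.
\end{claim}
\pf The space $H+(H^\perp\cap L)$ is isotropic and contains $H+U=M_U$, so it equals $M_U$. If $M\neq M_U$ is a generator containing $H$, then $M\cap L\subset H^\perp\cap L\subset M_U$. Hence $M\cap L\subset H\cap U$, which has dimension $k-1$. Closedness provides such an $M$ with $H$ as a facet.
\enp

\begin{claim}
\label{c:num}
If $N\geq3m+2$ then $\sum_{i=0}^m(2i+1)\binom Ni<2^N$.
\end{claim}
\pf For $i\leq m$ we have $\binom N{i-1}\leq\frac12\binom Ni$. So the sum is at most
$$\binom Nm\sum_{i=0}^m(2i+1)2^{i-m}=\binom Nm\left(4m-2+3\cdot2^{-m}\right)\leq4m\binom Nm.$$
As $2^{-N}\binom Nm$ decreases for $N\geq2m$, it suffices to show that $\beta_m=m\binom{3m+2}{m}8^{-m}<1$. The first four values are $\frac58,\frac{56}{64},\frac{495}{512},\frac{4004}{4096}$. For $m\geq4$,
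$$\frac{\beta_{m+1}}{\beta_m}=\frac{(3m+3)(3m+4)(3m+5)}{8m(2m+3)(2m+4)}<1,$$
since the denominator exceeds the numerator by $5m^3+4m^2-45m-60$.
\enp

\begin{proposition}
\label{p:lower}
If $d\geq2m+1$ then $|S|\geq2^NN!/(m+1)!$. The inequality is strict if no generator of $S$ is small.
\end{proposition}
\pf Suppose that $L$ is small. Since $2(m+1)\leq d+1$, Claim \ref{c:class} shows that no atom has two classes. The number of atoms is therefore at least
\begin{equation}
\label{e:atoms}
\sum_{t=0}^{m+1}\binom Nt\binom{N-t}{d}=2^{m+1}\binom Nd .
\end{equation}
By Proposition \ref{p:link}(ii) each atom lies in at least $2^dd!$ flags, and the bound follows.

Suppose that no generator is small, and fix any $L$. We count the pairs $(H,M)$ in which $M$ is a generator of $S$ and $H$ is a facet of $S_M$. By Proposition \ref{p:lin}(iv), there are at least $\sum_{j\leq d}\binom Nj=2^N-\sum_{i\leq m}\binom Ni$ near generators. Each of them occurs in at least $N+1$ pairs. By Proposition \ref{p:lin}(i) and Claim \ref{c:far}, each atom $U$ of $S_L$ gives $m+1$ pairs with $M$ far. Different atoms give different pairs, since $H$ determines $M_U$. So the number of pairs with $M$ far is at least
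$$(m+1)\binom N{m+1}=\sum_{i=0}^m(N-2i)\binom Ni .$$
By Claim \ref{c:num}, the total number of pairs is at least
$$(N+1)2^N-\sum_{i=0}^m(2i+1)\binom Ni>N2^N.$$
Each pair ends at least $(N-1)!/(m+1)!$ flags, by Proposition \ref{p:lin}(ii).
\enp

\noindent{\bf Proof of Theorem \ref{t:pol}.}
Combine Propositions \ref{p:cube}, \ref{p:exist} and \ref{p:lower}. A cycle that attains the bound has a small generator, and so yields an arc by Proposition \ref{p:rigid}.
\enp

\section{The Lusztig-Dupont Systems on $Y_V$}
\label{s:ext}

In this section $F=\wedge^k$, so that $m=1$ and $N=d+2$. We prove Theorem \ref{t:ext}. Outside its exceptional cases, Section \ref{s:pol} gives the upper bound for all $d$ and the lower bound for $d\geq3$. It remains to classify the extremal cycles, to treat (c), and to settle $d\leq2$.

In constructions we may assume $k=1$. Indeed, let $A$ be isotropic of dimension $k-1$, and let $0\neq\alpha\in\wedge^{k-1}A$. Multiplying coefficients by $\alpha$ turns a $\frakg$-cycle on $Y_{A^\perp/A}$ into a $\wedge^k\frakg$-cycle on $Y_V$ of the same size.

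\subsection{The Case of Equality}

\begin{proposition}
\label{p:eq}
If $d\geq3$, every cycle $z$ with $2^{d+1}(d+2)!$ flags is cubical.
\end{proposition}
\pf The support $S$ has a small generator. For any small $L$, the estimates in the first part of the proof of Proposition \ref{p:lower} are equalities. So every atom lies in exactly $2^dd!$ flags, and exactly $\binom{N-|I|}{d}$ atoms have class $I$, all of them atoms of $S_{M_I}$.

Let $M_i=M_{\{i\}}$. Any generator of $S$ that meets $L$ in $H_i$ is spanned by $H_i$ and an atom of class $\{i\}$, and so equals $M_i$. Hence $z_{M_i,H_i}=-z_{L,H_i}$. We call the $M_i$ the {\it neighbors} of $L$. The family $S_{M_i}$ has $\binom{N-1}{d}$ atoms outside $H_i$. Its atoms inside $H_i$ have class $\emptyset$, so they belong to $S_L$ and number at most $\binom{N-1}{d-1}$. By Proposition \ref{p:link}(ii), $|S_{M_i}|\leq d!\binom Nd=N!/2$. Thus $M_i$ is small.

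Let $\bu$ and $\bu'$ be the arcs of $z_L$ and $z_{M_i}$, scaled to have sum zero, with $\ker u'_i=H_i$. After renumbering, $u_j$ and $u'_j$ are proportional on $H_i$ for all $j\neq i$. These $N-1$ restrictions satisfy only one linear relation, so after rescaling $\bu'$ they are equal. Choose $w\in L\setminus H_i$, and then $w'\in M_i$ with $u'_j(w')=u_j(w)$ for all $j$. Put $r_i=w'-w$. Then $r_i\perp H_i$, and $B(w,r_i)\neq0$ because $w'\notin L$.

Define $\tau_i$ by (\ref{e:tau}) with $b_i=B(w,r_i)^{-1}$. It fixes $H_i$ pointwise and takes $w$ to $w'$, so it takes the facets of $z_L$ to those of $z_{M_i}$. By Proposition \ref{p:rigid}, $\tau_iz_L=-z_{M_i}$. The map $\tau_i$ is an isometry. Indeed, $B(\tau_ix,\tau_ix')-B(x,x')$ is a constant multiple of $B(x,r_i)B(r_i,x')$, and it vanishes at $x=x'=w$. In the orthogonal case the same argument applies to $Q(\tau_ix)-Q(x)$.

Apply Proposition \ref{p:link}(ii) to a segment of $S_L$ ending in $H_i\cap H_j$. The resulting circuit is
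$$L,\ H_i,\ M_i,\ \tau_iH_j,\ M,\ \tau_jH_i,\ M_j,\ H_j,$$
where $M$ is a common neighbor of $M_i$ and $M_j$. So $\tau_iH_j\perp\tau_jH_i$. For $x\in H_j\setminus H_i$ and $x'\in H_i\setminus H_j$, the value $B(\tau_ix,\tau_jx')$ is a nonzero multiple of $B(r_i,r_j)$. Hence $B(r_i,r_j)=0$, and $z^*=\prod_i(1-\tau_i)z_L$ is cubical. By Propositions \ref{p:cube} and \ref{p:lower}, $z^*$ has as many flags as $z$, and the generators $\tau_IL$ are distinct. Thus $z$ and $z^*$ agree on $L$ and on its neighbors.

We claim that in any extremal cycle, $z_{M_i}$ and $z_{M_j}$ determine $z_M$. They determine its restrictions to the facets $G=\tau_iH_j$ and $G'=\tau_jH_i$. Any other facet $G''$ of $z_M$ is spanned by $G''\cap G$ and $G''\cap G'$, which are facets of these two restrictions. The two are matched by their common intersection with $G\cap G'$. This intersection determines $G''$, because any four vectors of the arc are independent when $d\geq3$. The claim follows from Proposition \ref{p:rigid}.

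Consequently $z$ and $z^*$ agree on the neighbors of each $M_i$. Repeating the argument, they agree on every $\tau_IL$. Their supports have the same size, so $z=z^*$.
\enp

\subsection{Hyperbolic Spaces over $\FF_2$}

Let $V$ be hyperbolic over $\FF_2$, and let $d\geq3$ be odd. In a cubical cycle, $Q(r_i)=1$ since $\tau_i$ is an isometry. An arc over $\FF_2$ has sum zero, so $\sum r_i\in L^\perp=L$. Then $0=Q(\sum r_i)=N$ in $\FF_2$, which is false. Proposition \ref{p:eq} now gives the strict inequality in (c).

For the upper bound let $k=1$, so that $n\geq4$ is even. Let $a_1,\ldots,a_4\in\FF_2^4$ satisfy the single relation $\sum a_i=0$, and let $a_0$ lie outside their span. Consider the pyramid with apex $a_0$ over the quadrilateral $a_1a_2a_3a_4$. Equip $\wedge^2\FF_2^4$ with the Pfaffian quadratic form. The Klein correspondence takes the $8$ edges, the $16$ incident vertex-face pairs, and the $10$ vertices and faces of the pyramid to isotropic subspaces of dimensions $1$, $2$ and $3$. With the inherited incidences and with $0$ adjoined, they form the face poset $\Pi$ of the boundary of a square antiprism. It has $64$ maximal chains.

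Let $\hat V$ be the orthogonal sum of $\wedge^2\FF_2^4$ and $n-2$ hyperbolic planes, with isotropic basis vectors $p_i,p'_i$. Direct sums realize the poset $\Pi\times\prod_i\{0,\langle p_i\rangle,\langle p'_i\rangle\}$ by isotropic subspaces of $\hat V$. It has $\frac43\cdot2^{n+1}(n+1)!$ maximal chains
$$0\subset W_1=\langle w\rangle\subset W_2\subset\cdots\subset W_{n+1},$$
and each $W_i$ in such a chain can be exchanged in exactly one way. Let
$$v=(a_1+a_3)\wedge(a_0+a_1+a_2)+\sum_i(p_i+p'_i).$$
Then $Q(v)=0$, since $n$ is even. Each $w$ is one of $a_0\wedge a_j$, $a_j\wedge a_{j+1}$ (cyclically in $1,\ldots,4$), $p_i$ or $p'_i$, and in all cases $B(w,v)=1$. Identify $V$ with $v^\perp/\langle v\rangle$, and let $\overline W$ be the image of $W\cap v^\perp$. Summing over maximal chains, put
$$z=\sum w\,(\overline W_2\subset\cdots\subset\overline W_{n+1}).$$
Exchanging $W_1$ pairs off the terms. Each pair has a coefficient $w+w'\in W_2\cap v^\perp$, which we read in $\overline W_2$. So $z$ is a chain with at most $\frac43\cdot2^n(n+1)!$ flags. Exchanging $W_{i+2}$ shows that its sums over $i$-panels vanish.

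It remains to show that $z\neq0$. Suppose that distinct maximal members $W,W'$ of the poset satisfy $\overline W=\overline{W'}$. Then $W\cap v^\perp$ and $W'\cap v^\perp$ are hyperplanes of one generator through $v$. They are distinct, because such a hyperplane lies in only two generators of $\hat V$. So $v\in W+W'$, and $W\cap W'$ has codimension at most $2$ in $W$. But $v\in W+W'$ forces $W$ and $W'$ to differ in all $n-1\geq3$ summands, a contradiction. Finally, if $W$ comes from a triangle of the antiprism, its vectors $w$ form a basis, and the terms with $W_{n+1}=W$ give $(n+1)!/2$ distinct flags with nonzero coefficients. This proves (c).

\subsection{Two Exceptional Cycles}

Let $k=1$. Every space of Witt index $n$ contains the orthogonal sum of $n$ hyperbolic planes of its kind. A Hermitian form can be rescaled to be skew-Hermitian, so in the unitary case this sum can be obtained from either a symmetric or an alternating form over the prime field.

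\medskip\noindent{\bf The case $d=1$.}
Let $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$ and $x_{ij}=a_i\otimes a_j$. Then
$$\sum_{i,j=1}^3x_{ij}\Big(\big(\langle x_{ij}\rangle\subset a_i\otimes\FF^2\big)-\big(\langle x_{ij}\rangle\subset\FF^2\otimes a_j\big)\Big)$$
is a cycle with $18$ flags. Its six planes are isotropic for the determinant, which is a hyperbolic quadratic form on $\FF^2\otimes\FF^2$. They are therefore isotropic for its polar form. That form is alternating in characteristic $2$, and it extends from the prime field to a Hermitian form. This gives the upper bound in (a).

\medskip\noindent{\bf The case $d=2$.}
Write vectors of $\mathbb Z^6$ as $\sum_{a=1}^3(\xi_ae_a+\eta_af_a)$. Let $\Lambda$ be the sublattice of index $8$ given by $\xi_1\equiv\xi_2\equiv\xi_3\equiv\eta_1+\eta_2+\eta_3\pmod2$. The forms
$$B=\tfrac12(\xi\cdot\eta'-\eta\cdot\xi'),\qquad Q=\tfrac12(\xi\cdot\eta-\xi_1^2)$$
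are integral on $\Lambda$. The form $B$ is alternating and unimodular, and it is congruent modulo $2$ to the polar form of $Q$.

For $\epsilon\in\{\pm1\}^3$ let $p_{\epsilon,a}=\epsilon_1e_1+\epsilon_2e_2+\epsilon_3e_3+\epsilon_af_a$. Below, $\{a,b,c\}=\{1,2,3\}$ and $\delta=\pm1$, and both vectors and $\epsilon$ are taken up to sign. Consider the $1+4+6+3=14$ sextuples
\begin{align*}
\Phi&=\{f_i\pm f_j:i<j\},\\
\Phi_\epsilon&=\{p_{\epsilon,1},p_{\epsilon,2},p_{\epsilon,3}\}\cup\{\epsilon_if_i-\epsilon_jf_j:i<j\},\\
\Phi_{c,\delta}&=\{p_{\epsilon,a},p_{\epsilon,b}:\epsilon_a\epsilon_b=\delta\}\cup\{f_a-\delta f_b,\,2e_c\},\\
\Psi_a&=\{p_{\epsilon,a}:\text{all }\epsilon\}\cup\{2e_b,2e_c\}.
\end{align*}
Each has the form $\{r,s,t,r+s,s+t,r+s+t\}$, where $(r,s,t)$ is a basis of a primitive sublattice of $\Lambda$ on which $B=0$. Up to signed permutations of the indices there are four cases to check, with bases
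\begin{gather*}
(f_1-f_2,\ f_2-f_3,\ -f_1-f_2),\qquad(e_1+e_2+e_3+f_1,\ f_2-f_1,\ f_3-f_2),\\
(f_1-f_2,\ e_1+e_2-e_3+f_2,\ 2e_3),\qquad(2e_1,\ -e_1-e_2+e_3+f_3,\ 2e_2).
\end{gather*}
Moreover, $Q$ is even on all the listed vectors.

Thus each sextuple is the set of edge vectors of a tetrahedron $y_1y_2y_3y_4$. Its span carries a cycle with $12$ flags, in which the edge $y_iy_j$ of the triangle $y_iy_jy_h$ has coefficient ${\rm sgn}(ijhl)(y_i-y_j)$, with $l$ the fourth index. The three edge vectors of each triangle are shared with exactly one other sextuple. This defines the adjacencies
$$\Phi\sim\Phi_\epsilon,\qquad\Phi_\epsilon\sim\Phi_{c,\epsilon_a\epsilon_b},\qquad\Phi_{c,\delta}\sim\Psi_a\quad(a\neq c).$$
On a shared triangle the two cycles agree up to sign. Call the adjacency {\it good} if they cancel. We may choose the signs of the $14$ cycles so that all edges of a breadth first spanning tree rooted at $\Phi$ are good.

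Suppose that the four shared triangles of a $4$-circuit have a common vector. The eight coefficients at that vector sum to zero, so if three of the adjacencies are good, so is the fourth. The circuits $\Phi,\Phi_\epsilon,\Phi_{c,\delta},\Phi_{\epsilon'}$ at $f_a-\delta f_b$ then show that all adjacencies of the second kind are good. The circuits $\Phi_\epsilon,\Phi_{c,\epsilon_a\epsilon_b},\Psi_a,\Phi_{b,\epsilon_a\epsilon_c}$ at $p_{\epsilon,a}$ show that $\Psi_a\sim\Phi_{c,\delta}$ is good if and only if $\Psi_a\sim\Phi_{b,\delta'}$ is, for all $\delta,\delta'$. Hence every adjacency is good.

The sum of the $14$ chains is therefore a cycle in $\Lambda\otimes\FF$ with at most $168$ flags. It is nonzero. Indeed, every sextuple other than $\Phi$ contains some $p_{\epsilon,a}$, and $B(p_{\epsilon,a},\epsilon_1f_1+\epsilon_2f_2)=1$, so its span differs from that of $\Phi$. Using $B$ for symplectic and unitary spaces, and $Q$ for orthogonal spaces of characteristic $2$, we obtain the upper bound in (b).

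\subsection{The Lower Bound for $d\leq2$}

Let $S$ be the support of a nonzero cycle $z$, and let $L$ be any generator of $S$. For each atom $U$ of $S_L$, two facets $H,H'$ of $S_{M_U}$ do not contain $U$. By Claim \ref{c:far} and (\ref{e:meet}), there are far generators $M\supset H$ and $M'\supset H'$ with
\begin{equation}
\label{e:two}
M\cap M'=H\cap H'\subset M_U .
\end{equation}
So there are at least two far generators. If there are only two, the $(n-2)$-dimensional space $R=M\cap M'$ lies in $M_U$ for every atom $U$ of $S_L$. These atoms span $L$ by Proposition \ref{p:lin}(iii), so $R\perp L$ and $R\subset L$. As $M$ is far, this forces $d=1$.

Together with Proposition \ref{p:lin}(iv), this gives at least $4+2$ generators for $d=1$, and at least $11+3$ for $d=2$. Hence $|S|\geq6\cdot3=18$ and $|S|\geq14\cdot12=168$ respectively, which completes (a) and (b). The next two propositions finish the proof of Theorem \ref{t:ext}.

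\begin{proposition}
If $d=1$, $V$ is symplectic and ${\rm char}\,\FF\neq2$, then $|S|\geq24$.
\end{proposition}
\pf Otherwise $S$ has at most $7$ generators. Join two of them if they meet in a hyperplane. All degrees are at least $3$, and the non-neighbors of $L$ are its far generators. There is no cubic graph on $7$ vertices, so some $L$ has only two far generators $M,M'$.

Pass to $R^\perp/R$. There $L,M,M'$ are pairwise complementary, so $M'$ is the graph of an isomorphism $g:L\to M$. Since $M'$ is isotropic, $B(x,gx')$ is a symmetric form on the plane $L$, and it is nondegenerate. If $U=\langle x\rangle$ is an atom of $S_L$, then $M_U$ meets both $M$ and $M'$, so $M_U=\langle x,gx\rangle$ and $B(x,gx)=0$. There are at least three such $U$. But a nondegenerate binary form in characteristic other than $2$ has at most two isotropic lines.
\enp

\begin{proposition}
If $d=2$, $V$ is orthogonal and ${\rm char}\,\FF\neq2$, then $|S|\geq192$.
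\end{proposition}
\pf Suppose not. Then $S$ has at most $15$ generators and at most $23$ atoms, and every $L$ has at most $12$ near generators. We reach a contradiction in four steps.

1. {\it Every generator is small.} Suppose that $S_L$ has at least five facets. Each contains at least three atoms, and is spanned by any two of them. With at most six atoms, each atom would lie in at most two facets, allowing only $12<15$ incidences. So $S_L$ has at least $1+5+7=13$ faces, which is too many.

2. {\it Every atom occurs in exactly four of the $S_L$.} For an atom $U$, let $G_U$ be the graph whose vertices and edges are the facets and the generators of the flags of $S$ that start at $U$. By Step 1 each edge has two ends. The graph is simple, has minimal degree at least $2$, and has no triangles by (\ref{e:meet}). Fix an edge $L$, with $U=H_1\cap H_2$. Seven faces of $S_L$ do not contain $U$, and they give seven near generators not containing $U$. So $G_U$ has at most five edges, and is a square or a pentagon.

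In a pentagon, non-consecutive generators meet only in $U$, by (\ref{e:meet}). Its generators then contain $1+5\cdot2+5=16$ atoms, all orthogonal to $U$. By Claim \ref{c:class}, the classes $\{3\},\{4\},\{1,3\},\{1,4\}$ supply $3+3+1+1$ distinct atoms that are not orthogonal to $U$. This makes $24$ atoms. So $G_U$ is a square.

3. {\it Reduction to $k=1$.} Each $S_L$ has six atoms, so by Step 2 the number of generators is even. Hence there are $14$ generators and $21$ atoms, and each $L$ has exactly $11$ near and $3$ far generators. Each facet $H$ of $S_L$ thus lies in just one other generator $M$ of $S$, and $z_{M,H}=-z_{L,H}$. The axis of $z_L$ is the intersection of the atoms of $z_{L,H}$, so $z_L$ and $z_M$ have the same axis. All generators are connected through shared facets, because each component is a closed family and so has at least $14$ generators. They therefore have a common axis $A$. Passing to $A^\perp/A$, we may assume that $k=1$ and $n=3$.

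4. {\it The contradiction.} Fix $L$, and scale its arc so that $\sum u_i=0$. The classes $I$ with $|I|\leq1$ account for at least $18$ atoms. By Claim \ref{c:class}, two classes can share an atom only if they are complementary pairs. So the remaining atoms are $x_2,x_3,x_4$, where $x_j$ lies in $M_I$ and has class $I$, both for $I=\{1,j\}$ and for its complement. It follows that $\pi(x_j)=\langle u_1+u_j\rangle$.

Let $Z=L+M_1+\cdots+M_4$, where $M_i=M_{\{i\}}$. The square at $H_i\cap H_j$ shows that $M_{\{i,j\}}\subset M_i+M_j$. So $Z$ contains all atoms, and hence all generators, of $S$. Also $x_2\not\subset L$ lies in both $M_1+M_2$ and $M_3+M_4$, so $\dim Z\leq6$.

The two facets of $S_{M_{\{1,j\}}}$ through $H_1\cap H_j$ lie in $M_1$ and $M_j$, and so do not contain $x_j$. Hence $x_j$ is the intersection of the other two facets. By (\ref{e:two}), it is the intersection of two far generators. Thus $x_2,x_3,x_4$ are the three pairwise intersections of the three far generators, and $P=x_2+x_3+x_4$ is isotropic. As ${\rm char}\,\FF\neq2$, the forms $u_1+u_j$ are independent, so $P$ is a generator with $P\cap L=0$.

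Let $K=x_2+x_3$, and let $M$ be the far generator containing $K$. It does not contain $x_4$. So $P$, $M$ and $K+(K^\perp\cap L)$ are three distinct generators between $K$ and $Z$. Since $\dim\pi(K)=2$, the space $(K^\perp\cap Z)/K$ has dimension at most $2$. It contains three isotropic lines, so it is a plane on which $Q$ vanishes. This gives an isotropic subspace of dimension $4>n$.
\enp

\section{Concluding Remarks}
\label{s:conc}

The results above leave the following questions open.
\begin{itemize}
\item What is the exact value of $\mu$ in Theorem \ref{t:ext}(c)? This is the only case, among the complexes considered here, in which the minimum for $\wedge^k\frakg$ is not determined.
\item For $m\geq2$, we do not know $\mu(Y_V;F)$ when $d\leq2m$. Over fields too small to admit an arc, we know only that the bounds of Theorems \ref{t:lin} and \ref{t:pol} are strict.
\item For $k=m=1$, the generic value of $\mu$ is half the order of the Weyl group whose diagram is obtained by attaching a new node to the node of points. It is natural to ask whether the systems given by the $27$-dimensional module of $E_6$ and the $56$-dimensional module of $E_7$ have, over large fields, the minima $|W(E_7)|/2$ and $|W(E_8)|/2$.
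\end{itemize}

\end{document}
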